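\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hc}{\widehat{\mathbb{C}}}
\newcommand{\si}{\sigma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bd}{\mathrm{Bd}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Finiteness of Shared Matings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douady and Hubbard introduced \emph{mating} in order to describe
rational maps by pairs of polynomials. One map may have many such
descriptions. Their number is evidently finite for a hyperbolic map,
but once a critical point lies in the Julia set, finiteness has been
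open even for postcritically finite quadratic maps. We use Thurston's
methods for laminations to show that every geometrically finite
rational map, of any degree, is a mating in only finitely many ways.
The main step is that mating shrinks the critical orbits by at most a
factor depending on the number of critical points. We conclude with an
algorithm that decides whether a postcritically finite rational map is
a mating and lists all the corresponding pairs of polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Polynomials are understood far better than general rational maps,
because external rays turn questions about their Julia sets into
questions about the circle. Mating \cite{dou83} carries this advantage
over to rational maps. One glues two filled Julia sets along their
boundaries, matching opposite external angles, and in many cases the
result is a rational map of the sphere. By the work of Rees, Shishikura
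and Tan Lei \cite{tan92, shi00}, this happens for all postcritically
finite quadratic polynomials from non-conjugate limbs of the Mandelbrot
set. Ha\"issinsky and Tan Lei \cite{ht04} extended the result to
geometrically finite polynomials.

The inverse problem is to recognize matings among rational maps and to
recover the polynomials; see \cite{mey11} and the survey \cite{bek12}.
Wittner \cite{wit88} found \emph{shared matings}, i.e.\ maps that arise
from different pairs, and Rees \cite{ree10} showed that in degree two
the number of pairs can be arbitrarily large. Meyer \cite{mey09} proved
that all high iterates of a postcritically finite map whose Julia set is
the sphere are matings. He also gave a sufficient condition under which
a map can be unmated \cite{mey11}.

It is natural to ask whether one map can be a mating in
\emph{infinitely} many ways. For a hyperbolic postcritically finite map
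it cannot, since the critical orbits stay away from the glued boundaries
and keep their lengths. Critical orbits in the Julia set do not keep
their lengths; for instance, in the opening example of \cite{jun17} a
postcritical cycle of period five is glued into a fixed point. A priori,
then, polynomials with arbitrarily long critical orbits could all give
the same rational map. Jung \cite[Section 1]{jun17} records finiteness as
unknown for quadratic maps with one or two preperiodic critical points.
He proves it for the maps of the Chebyshev family that have a periodic
critical point, and announces it for quadratic Latt\`es maps. We know of
no further cases. Other work on the identifications made by mating (see
\cite{pm12, cl26, sod26}) starts from a given pair of polynomials, while
here one needs estimates that are uniform over all pairs.

We answer the question in every degree. Our results are as follows:

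\noindent (1) if a rational map with $n$ postcritical points is a mating
of polynomials that have $s$ critical points between them, then the
critical orbits of these polynomials contain at most $2^{s(s+4)}(n+s)$
points; the linear growth in $n$ is optimal, and for unicritical
polynomials the bound does not depend on the degree
(Theorems~\ref{t:main} and~\ref{t:pcf});

\noindent (2) every geometrically finite rational map is a mating in at
most finitely many ways (Theorem~\ref{t:gf}), and for postcritically
finite maps of a given degree the number of ways is at most exponential
in $n$ (Theorem~\ref{t:pcf});

\noindent (3) there is an algorithm that decides whether a postcritically
finite rational map is a mating, and finds all the pairs of polynomials
(Theorem~\ref{t:alg}).

The method goes back to Thurston \cite{thu85}; it resembles
arguments in the study of unicritical laminations by Bhattacharya, Blokh and
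Schleicher \cite[Lemmas 2.2, 2.5, 2.6]{bbs21}. There periodic objects
are controlled by two facts: short circle arcs grow exactly $d$-fold,
and leaves do not cross. The Central Strip Lemma combines them to show
that a long leaf which returns to a narrow strip must traverse it. Similar
facts appear here for the ray classes of a \emph{pair} of
laminations. Our Strip Lemma says that any strip of parallel circle arcs
attached to a periodic class is traversed by a single ray class, so that
wide strips force long ray connections. A count of strips then bounds a
period, because the unknown length of the longest connection appears on
both sides of the estimate and cancels. Pulling curves back until they
meet ray classes is familiar from \cite{tan92}, and the symmetry of
periodic ray classes in degree two was described by Sharland and Jung
\cite[Section 2.3]{jun17}.

We do not treat geometrically infinite maps. Nor do we determine the
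true growth of the number of ways, which in Jung's examples is of the
order of $n$.

Section 1 collects definitions and standard facts. In Section 2 we study
finite ray classes. Section 3 contains the Strip Lemma, and in Section 4
we deduce that mating is finite-to-one. The algorithm is given in
Section 5.

\section{Preliminaries}

\subsection{Polynomials and their laminations}

Let $\uc=\mathbb{R}/\mathbb{Z}$, fix $d\ge 2$, and set $\si_d(t)=dt$.
All polynomials below are monic and centered, of degree $d$, with
connected and locally connected Julia sets. For such a polynomial $P$
let $J_P$ be the Julia set and $K_P$ the filled Julia set. Write
$t\sim_P t'$ if the external rays with angles $t$ and $t'$ land
together; this is the \emph{laminational equivalence relation} of $P$.
The bounded Fatou components of $P$ are Jordan domains, and only
finitely many of them have diameter greater than a given positive
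number. We need two standard facts \cite[Section 18]{mil06}.

\begin{lem}\label{l:std}
The following claims hold.
\begin{enumerate}
\item If a periodic ray lands at a point $z$, then all rays landing at
$z$ are periodic with the same period.
\item A compact subset of $\uc$ that is mapped bijectively onto itself
by $\si_d^k$, $k\ge 1$, is finite.
\end{enumerate}
\end{lem}

The \emph{postcritical set} of a branched covering is the union of the
forward orbits of its critical values. A rational map is
\emph{geometrically finite} if every critical point in its Julia set has
a finite orbit.

\subsection{Matings and ray classes}

Given $P$ and $Q$, compactify both dynamical planes by circles at
infinity, and identify the angle $t$ of the first circle with the angle
$-t$ of the second. The result is a sphere $\Sigma$ with equator $\uc$.
The two polynomials define a branched covering $F:\Sigma\to\Sigma$ of
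degree $d$ with $F|_{\uc}=\si_d$, called the \emph{formal mating}. Its
critical points are the finite critical points of $P$ and $Q$. We denote
their number, without multiplicity, by $s$; thus $s\le 2d-2$.

The \emph{ray with angle $t$} in $\Sigma$ is the closure of the union of
the $t$-ray of $P$ and the $(-t)$-ray of $Q$. It is an arc from $J_P$ to
$J_Q$ that meets $\uc$ only at $t$. Two points belong to the same
\emph{ray class} if they coincide or are joined by a finite
concatenation of rays. Points in the interiors of $K_P$ and $K_Q$ form
one-point classes. Every other class is a connected graph whose edges
are rays and whose vertices are landing points. Each ray ending at
$F(z)$ is the image of a ray ending at $z$. Hence \emph{$F$ maps every
ray class onto a ray class}.

\begin{defn}\label{d:tree}
A ray class is called a \emph{tree} if it consists of a finite non-zero
number of rays and has no cycles. The \emph{diameter} $\diam C$ of a
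tree $C$ is the greatest number of rays in a simple path in $C$.
\end{defn}

\begin{defn}[see \cite{pm12}]\label{d:mating}
A rational map $R$ of degree $d$ is a \emph{mating} of $P$ and $Q$ if
there is a continuous map $\pi:\Sigma\to\hc$ of degree one whose fibers
are the ray classes, which is conformal in the interiors of $K_P$ and
$K_Q$, and which satisfies $\pi\circ F=R\circ\pi$. In this case we call
$(P,Q)$ an \emph{unmating} of $R$.
\end{defn}

Since $\pi$ is monotone, preimages of connected sets are connected. In
particular, no ray class of an unmating separates $\Sigma$. Since
classes map onto classes, we also have
\begin{equation}\label{e:pre}
R^{-k}(\pi(x))=\pi(F^{-k}(x))\qquad\text{for all } x\in\Sigma,\ k\ge 1.
\end{equation}

\subsection{Arcs on a marked sphere}

Consider a sphere with $N\ge 1$ marked points. By an \emph{arc} in it we
mean an oriented simple arc or simple loop that begins and ends at
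marked points and avoids them otherwise. An arc is \emph{trivial} if it
is a loop bounding an open disk without marked points. Two arcs are
\emph{parallel} if they are isotopic, as oriented arcs, relative to the
marked points.

\begin{lem}\label{l:arcs}
Consider a finite family of non-trivial arcs, any two of which either
have disjoint interiors or differ only in orientation.
\begin{enumerate}
\item The family splits into fewer than $6N$ classes of parallel arcs.
\item A class of $w$ parallel arcs contains arcs $H$ and $H'$ such that
every path from $H$ to $H'$ avoiding the marked points meets the arcs of
the class in more than $w/2$ points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $N\ge 3$, disjoint non-isotopic unoriented arcs extend to an ideal
triangulation, which has $3N-6$ edges. If $N\le 2$, there is at most one
unoriented class.

(2) Suppose that the arcs join two different marked points. Then they
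cut the sphere into $w$ cyclically ordered bigons. Take $H$ and $H'$ to
be $\lfloor w/2\rfloor$ steps apart in this order. A path from $H$ to
$H'$ meets at least $\lfloor w/2\rfloor+1$ of the arcs. Now suppose that
the arcs are loops. They all have the same non-empty set of marked
points on their left, and the same non-empty set on their right. So they
are distinct as unoriented arcs, and they are nested. A path joining the
two extreme loops meets all $w$ of them.
\end{proof}

\section{Ray classes: basic properties}

We first check that the polynomials in an unmating inherit the
finiteness properties of the rational map.

\begin{lem}\label{l:julia}
Let $R$ be a mating of $P$ and $Q$. Then $\pi$ is not constant on any
arc of $\uc$, the set $\pi(\uc)$ is the Julia set of $R$, and $\pi$ maps
distinct bounded Fatou components of $P$ and $Q$ conformally onto
distinct Fatou components of $R$. Moreover, $\pi$ maps critical values
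of $F$ to critical values of $R$.
\end{lem}

\begin{proof}
By Lemma \ref{l:std}(1), all angles in the class of the angle $0$ are
fixed. So $\pi$ is not constant on $\uc$. Every arc of $\uc$ eventually
covers the circle, hence $\pi$ is not constant on any arc. The set
$\pi(\uc)$ is compact, infinite and, by \eqref{e:pre}, completely
invariant. Thus it contains the Julia set. If it met the Fatou set, then
some arc of $\uc$, and hence all of $\uc$, would be mapped into the Fatou
set, a contradiction. Therefore $\pi$ maps the union of the interiors of
$K_P$ and $K_Q$ conformally onto the Fatou set. The last claim follows
from \eqref{e:pre}, as critical values are the points with fewer than
$d$ preimages.
\end{proof}

\begin{lem}\label{l:finite}
Let $R$ be a geometrically finite mating of $P$ and $Q$, and let
$c\in J_P\cup J_Q$ be a critical point of $F$. Then the orbit of $c$ is
finite, and every ray class meeting it is a tree. Thus $P$ and $Q$ are
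geometrically finite. If $R$ is postcritically finite, then so are $P$
and $Q$.
\end{lem}

\begin{proof}
By Lemma \ref{l:julia}, the class of $c$ eventually maps onto a class $C$
with $F^k(C)=C$ for some $k\ge 1$. The set $C\cap\uc$ is compact because
$C$ is a fiber of $\pi$, and $\si_d^k$ maps it onto itself.

We claim that $\si_d^k$ is injective on $C\cap\uc$. Suppose that
$t\ne t'$ in this set have the same image. The point $\pi(C)$ is
periodic and lies in the Julia set, so $R^k$ is injective near it. Hence
$\pi(t+\varepsilon)=\pi(t'+\varepsilon)$ for all small $\varepsilon$. By
\eqref{e:pre}, each point $\pi(\si_d^k(t+\varepsilon))$ has fewer than
$d^k$ preimages under $R^k$. Thus $\pi$ maps an arc of $\uc$ into the
finite set of critical values of $R^k$, contrary to Lemma \ref{l:julia}.

By Lemma \ref{l:std}(2), $C$ has finitely many rays, and so does every
class that is eventually mapped onto $C$. These classes do not separate
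$\Sigma$, so they are trees. The orbit of $c$ runs through the vertices
of finitely many trees and is therefore finite. For the last claim,
recall that $\pi$ is injective in the interiors of $K_P$ and $K_Q$ and
maps critical values to critical values.
\end{proof}

The next two lemmas hold for any formal mating. The first of them says
that a periodic tree of large diameter must carry many cycles of rays.

\begin{lem}\label{l:periodic}
Let $C$ be a periodic tree. Then all rays in the orbit of $C$ have the
same period $r$, called the \emph{ray period} of $C$. The map $F^r$
sends a neighborhood of $C$ homeomorphically onto a neighborhood of $C$.
The orbit of $C$ contains at least $\frac{r}{2}\diam C$ rays.
\end{lem}

\begin{proof}
Since $F$ maps each tree of the cycle onto the next one, it permutes the
finitely many rays of the cycle. So these rays are periodic, and by
Lemma \ref{l:std}(1) and connectedness they have a common period $r$. No
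vertex of the cycle is critical, since at a critical vertex two rays
would have the same image. Thus $F^r$ is injective on $C$ and is a local
homeomorphism at each point of $C$. This proves the second claim.

For a ray $e$ of the cycle let $h(e)$ be the greatest number of rays in
a simple path that begins with $e$. As $F$ acts by isomorphisms of
trees, $h$ is constant along orbits. If $e_1,\dots,e_\delta$ is a longest
simple path in $C$, then $h(e_i)=\max(i,\delta+1-i)$. Hence $h$ takes at
least $\delta/2$ values, and each of them is taken on at least $r$ rays.
\end{proof}

\begin{lem}\label{l:fold}
Let $D$ be a ray class containing $j$ critical points of $F$, and
suppose that $F(D)$ is a tree. If $j=0$, then $D$ is a tree. Whenever
$D$ is a tree, $\diam D\le 2^j\diam F(D)$.
\end{lem}

\begin{proof}
If $j=0$, then $F:D\to F(D)$ is a covering of a tree by a connected
graph, hence an isomorphism. In general, the critical points cut a simple
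path in $D$ into at most $j+1\le 2^j$ pieces. Each piece is mapped into
the tree $F(D)$ locally injectively, hence onto a simple path.
\end{proof}

\section{The Strip Lemma}

Let $\Omega$ be the union of the forward orbits of the critical points of
$F$, these points included. Call the pair $(P,Q)$ \emph{tame} if $\Omega$
is finite and every ray class meeting $\Omega$ is a point or a tree. By
Lemma \ref{l:finite}, all unmatings of postcritically finite rational
maps are tame. In this section $(P,Q)$ is any tame pair; no rational map
is involved.

We will bound the periods of the postcritical cycles one at a time. Once
a cycle has been dealt with, we will forget the rays attached to it and
keep only its points. This is the purpose of the next definition.

\begin{defn}\label{d:frame}
A \emph{frame} is a finite family $\A$ of pairwise disjoint subsets of
$\Sigma$ such that:
\begin{enumerate}
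\item every element of $\A$ is either a tree meeting $\Omega$ or a single
point of $\Omega$, called a \emph{dot};
\item the union $\A^+$ of all elements of $\A$ contains $\Omega$;
\item $F$ maps trees of $\A$ onto trees of $\A$, and dots to dots.
\end{enumerate}
\end{defn}

For example, the ray classes meeting $\Omega$ form a frame. In general,
dots are allowed to lie in $J_P\cup J_Q$.

Fix a frame $\A$ with $N$ elements, at least one of which is a tree. Then
$\A$ contains periodic trees. Let $\delta$ be the greatest diameter of a
\emph{periodic} tree of $\A$.

\begin{lem}\label{l:preim}
Let $D$ be a ray class such that $F^m(D)$ is a tree of $\A$ for some
$m\ge 0$. Then $D$ is a tree, $\diam D\le 2^s\delta$, and $D$ either
belongs to $\A$ or is disjoint from $\A^+$.
\end{lem}

\begin{proof}
Dots map to dots, so $D$ contains no dots. Hence, if $D$ meets $\A^+$,
then it is a tree of $\A$. Otherwise $D$ contains no critical points,
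and it is a tree by Lemma \ref{l:fold} and induction on $m$. Now follow
$D$ until it first becomes a periodic tree of $\A$. The classes visited
before that moment are pairwise distinct, so together they contain at
most $s$ critical points. Apply Lemma \ref{l:fold} at each step.
\end{proof}

Call the components of $\uc\setminus\A^+$ the \emph{holes} of $\A$.
Exactly two oriented holes start at each angle of $\A^+\cap\uc$, one in
each direction. Collapsing every element of $\A$ to a point turns
$\Sigma$ into a sphere with $N$ marked points, and turns oriented holes
into arcs. So we can speak of trivial holes and of parallel holes.

\begin{lem}[Strip Lemma]\label{l:strip}
Let $C$ be a periodic tree of $\A$.
\begin{enumerate}
\item No oriented hole starting at $C$ is trivial.
\item If $H_1,\dots,H_w$ are distinct parallel oriented holes starting at
$C$, then there is a tree $D$, disjoint from $\A^+$, that meets all of
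them and satisfies
$$\frac w2<\diam D\le 2^s\delta.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the ray period of $C$. Set $X=\Sigma\setminus\A^+$ and
$X'=F^{-r}(X)$. By Lemma \ref{l:preim}, $F^{-r}(\A^+)$ is a finite
disjoint union of trees and points. Thus $X$ and $X'$ are punctured
spheres whose punctures correspond to the components of their
complements, and $F^r:X'\to X$ is a finite covering. The tree $C$ is a
puncture of both surfaces, and by Lemma \ref{l:periodic} the covering has
degree one at this puncture. Hence every arc $H$ in $X$ starting at $C$
has a unique lift $\widetilde H$ starting at $C$. An isotopy of $H$ lifts
to an isotopy of $\widetilde H$. Therefore the puncture of $X'$ at which
$\widetilde H$ ends depends only on the parallel class of $H$.

For holes these lifts are explicit. Let $H$ be a hole of length $\ell$
running from an angle $t\in C$ to the angle $t\pm\ell$. Since
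$\si_d^r(t)=t$, the lift $\widetilde H$ is the circle arc from $t$ to
$$t(H)=t\pm\frac{\ell}{d^{\,r}}.$$
It ends at the ray class of $t(H)$. Observe that $t(H)$ lies inside $H$,
so that $t(H)\notin\A^+$.

(1) A trivial loop at $C$ is parallel to a loop contained in a small
neighborhood of $C$, on which $F^r$ has an inverse branch preserving $C$.
So its lift ends at $C$. For a trivial hole $H$ this would mean that
$t(H)\in C$, a contradiction.

(2) The lifts of $H_1,\dots,H_w$ end at the same puncture. In other
words, the angles $t(H_i)\in H_i$ belong to one ray class $D$, and
$F^r(D)$ is a tree of $\A$. As $t(H_1)\notin\A^+$, Lemma \ref{l:preim}
shows that $D$ is a tree disjoint from $\A^+$ with
$\diam D\le 2^s\delta$. By (1) and Lemma \ref{l:arcs}(2), for some $i$
and $j$ the simple path in $D$ from $t(H_i)$ to $t(H_j)$ meets $\uc$ in
more than $w/2$ points. Each ray meets $\uc$ once, so $\diam D>w/2$.
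\end{proof}

We have no bound on $\delta$, but none is needed.

\begin{cor}\label{c:period}
Some periodic tree of $\A$ has ray period at most $12\cdot 2^sN$.
\end{cor}

\begin{proof}
Let $C$ be a periodic tree of $\A$ of diameter $\delta$, and let $r$ be
its ray period. Count the oriented holes that start at trees from the
orbit of $C$. By Lemma \ref{l:periodic} there are at least $r\delta$ of
them. By Lemma \ref{l:strip}(1) they are non-trivial, so by Lemma
\ref{l:arcs}(1) they split into fewer than $6N$ parallel classes. By
Lemma \ref{l:strip}(2) each class has fewer than $2^{s+1}\delta$
elements. Thus $r\delta\le 12\cdot 2^sN\delta$.
\end{proof}

\section{The proof of the fact that mating is finite-to-one}

We begin with the combinatorial statement.

\begin{thm}\label{t:main}
Let $(P,Q)$ be a tame pair with $s$ critical points. If $\Omega$ meets
$N_0$ ray classes, then
$$N_0\le|\Omega|\le 2^{s(s+4)}N_0.$$
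In particular, $|\Omega|\le 2^{12}N_0$ for unicritical polynomials $P$
and $Q$ of any degree.
\end{thm}

\begin{proof}
The first inequality is obvious. To prove the second, let $\A$ be a frame
with $N$ elements, not all of them dots. By Corollary \ref{c:period} it
contains a periodic tree $C$ of ray period $r\le 12\cdot 2^sN$. Remove
from $\A$ all trees that eventually map onto $C$, and add as dots the
points of $\Omega$ contained in these trees. The new dots map to new
dots, and the remaining trees map onto remaining trees. So we obtain a
frame $\A'$.

Let $j$ be the number of critical points in the removed trees. The new
dots are exactly the points of the orbits of these critical points; in
particular, $j\ge 1$. Before such an orbit enters the cycle of $C$, it
visits pairwise distinct trees of $\A$. From then on it is periodic with
period dividing $r$. So it has at most $N+r$ points, and the number of
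elements of $\A'$ is at most
$$N+j(N+r)\le N\bigl(1+j(1+12\cdot 2^s)\bigr)\le N(2+12\cdot 2^s)^j
\le 2^{(s+4)j}N.$$

Start with the frame formed by the $N_0$ ray classes meeting $\Omega$,
and repeat this step until no trees are left. Each critical point turns
into a dot at most once, so the numbers $j$ add up to at most $s$. The
last frame consists of the points of $\Omega$.
\end{proof}

\begin{thm}\label{t:pcf}
Let $R$ be a rational map of degree $d$ with $n<\infty$ postcritical
points, and set $L=2^{4d^2-4}(n+2d-2)$. Then every unmating of $R$
consists of postcritically finite polynomials and satisfies
$$n\le|\Omega|\le 2^{s(s+4)}(n+s)\le L.$$
The map $R$ has at most $(L^2d^L)^{2d-2}$ unmatings.
\end{thm}

\begin{proof}
By Lemma \ref{l:finite} every unmating is tame. By Lemma \ref{l:julia}
the postcritical set of $F$ meets at most $n$ ray classes, so $\Omega$
meets at most $n+s$. The upper bound on $|\Omega|$ follows from Theorem
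\ref{t:main} and the inequality $s\le 2d-2$. For the lower bound, a ray
class without critical values of $F$ is a non-separating continuum, so
it has a disk neighborhood without critical values and hence $d$ distinct
preimage classes. Thus every critical value of $R$ is the $\pi$-image of
a critical value of $F$, and $n\le|\Omega|$.

It remains to count the polynomials whose critical orbits have at most
$L$ points each. A monic centered polynomial $P$ is determined by $P(0)$
and by its critical points $c_1,\dots,c_{d-1}$, listed with multiplicity,
whose sum is zero. This gives $d-1$ parameters, and $P^k(c_i)$ is a
polynomial of degree at most $d^k$ in them. Each polynomial to be counted
solves a system
$$P^{a_i}(c_i)=P^{b_i}(c_i),\qquad 0\le a_i<b_i\le L,\qquad
i=1,\dots,d-1,$$
and there are at most $L^{2(d-1)}$ such systems. The solutions of a
system form an affine algebraic set contained in the connectedness locus,
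which is compact \cite{bh88}. So this set is finite, and by B\'ezout's
theorem it has at most $d^{L(d-1)}$ points. The same count applies to
$Q$.
\end{proof}

To allow infinite critical orbits in the Fatou set we use two known
results. Let $P$ be a geometrically finite polynomial with connected
Julia set. First, there is a postcritically finite polynomial $P_0$ with
the same laminational equivalence relation: one passes from $P$ to a
subhyperbolic polynomial by \cite{hai00}, and from there to $P_0$ by the
usual surgery (see also \cite[Section 4]{gz26}). Second, $J_P$ is
\emph{conformally removable}, i.e.\ every homeomorphism of $\hc$ that is
conformal off $J_P$ is a M\"obius map \cite{lmmn}.

\begin{thm}\label{t:gf}
Every geometrically finite rational map has at most finitely many
unmatings.
\end{thm}

\begin{proof}
Let $R$ be such a map. Let $n$ be the number of its postcritical points
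in the Julia set plus the number of its Fatou components that meet the
postcritical set. As there are no wandering domains, $n$ is finite.

Let $(P,Q)$ be an unmating of $R$. By Lemma \ref{l:finite} the
polynomials $P_0$ and $Q_0$ are defined. A laminational equivalence
relation determines the dynamics on the Julia set, the critical points in
it, the boundaries of the bounded Fatou components, and the degrees on
them. In particular, the ray classes of $(P_0,Q_0)$ that contain rays are
the same graphs as those of $(P,Q)$. So $(P_0,Q_0)$ is tame by Lemma
\ref{l:finite}. Each bounded Fatou component of $P_0$ or $Q_0$ contains
at most one point of the critical orbits, namely its center. Hence, by
Lemma \ref{l:julia}, these orbits meet at most $n+2d-2$ ray classes. By
Theorem \ref{t:main} and the count in the proof of Theorem \ref{t:pcf},
only finitely many pairs $(P_0,Q_0)$ can occur.

By symmetry it now suffices to show that only finitely many polynomials
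$P$ with a given $P_0$ occur. Suppose otherwise, and for each of them fix
a map $\pi_P$ as in Definition \ref{d:mating}. Let $\U$ be the finite
family of bounded Fatou components of $P_0$ that meet its critical
orbits. It is forward invariant and includes all periodic bounded
components. For $U\in\U$ let $U_P$ be the corresponding component for
$P$. Then $\pi_P(U_P)$ is one of the finitely many Fatou components of
$R$ whose images meet the postcritical set. Passing to an infinite
subfamily, we may assume that for each $U\in\U$ it does not depend on
$P$.

For $P$ and $P'$ in the subfamily we now have two conjugacies. The first,
$h_{P,P'}:J_P\to J_{P'}$, preserves external angles. The second,
$g_{P,P'}=\pi_{P'}^{-1}\circ\pi_P$, maps each $U_P$ conformally onto
$U_{P'}$ and extends to the boundary Jordan curves. Fix $P_1$ in the
subfamily. Then
$$a_P=h_{P_1,P}^{-1}\circ g_{P_1,P}$$
is a self-conjugacy of $P_1$ on the disjoint union of the circles
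$\bd(U_{P_1})$, $U\in\U$, which preserves each circle and its
orientation. There are only finitely many such self-conjugacies. Indeed,
on a periodic circle the first return map is conjugate to some $\si_k$,
$k\ge 2$, and only $k-1$ orientation preserving homeomorphisms commute
with $\si_k$. On any other circle a self-conjugacy is one of the finitely
many lifts of its restriction to the image circle. So $a_P=a_{P'}$ for
some $P\ne P'$. This means that $g_{P,P'}=h_{P,P'}$ on every
$\bd(U_P)$.

Extend $h=h_{P,P'}$ to the components $U_P$ by $g_{P,P'}$, and to the
basin of infinity by B\"ottcher coordinates. Every remaining Fatou
component is mapped conformally onto some $U_P$ by the first iterate of
$P$ that takes it to one of these components. Extend $h$ to it by
lifting; the lift agrees with $h$ on the boundary. Since the diameters of
the Fatou components tend to zero, we get a homeomorphism of $\hc$ that
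conjugates $P$ to $P'$ and is conformal off $J_P$. By removability it is
a M\"obius map. It is tangent to the identity at infinity, hence a
translation, and both polynomials are centered. Thus $P=P'$, a
contradiction.
\end{proof}

\section{The Unmating Algorithm}

Theorem \ref{t:pcf} reduces the search for unmatings to a finite list of
candidates. To test a candidate we use its \emph{degenerate mating}
\cite{tan92, shi00}. For a tame pair this is a postcritically finite
branched covering $G$ of the sphere. It is obtained from $F$ by
collapsing the trees that contain several postcritical points, together
with those of their iterated preimages that meet $\Omega$, and then
correcting the map near the remaining preimages of the collapsed trees.
The theorem of Rees and Shishikura \cite{shi00} states that if $G$ is
Thurston equivalent to a rational map $R$, then $R$ is a mating of $P$
and $Q$. We also need the easy converse.

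\begin{lem}\label{l:converse}
If $(P,Q)$ is an unmating of a postcritically finite rational map $R$,
then $G$ is Thurston equivalent to $R$.
\end{lem}

\begin{proof}
Let $f$ be a branched covering of $S^2$ with finite postcritical set $A$.
Its Thurston class is determined by the pair formed by the covering and
the inclusion $S^2\setminus f^{-1}(A)\to S^2\setminus A$, taken up to
homotopy equivalences that respect punctures and orientation
\cite{kam01, bd17}. Let $Z$ be the union of the ray classes that meet the
postcritical set of $F$. By construction, the pair of $G$ is equivalent
to the pair $\Sigma\setminus F^{-1}(Z)\to\Sigma\setminus Z$. By the proof
of Theorem \ref{t:pcf}, $Z=\pi^{-1}(A)$ where $A$ is the postcritical set
of $R$. The fibers of $\pi$ are non-separating continua, so $\pi$
restricts to proper homotopy equivalences
$\Sigma\setminus Z\to\hc\setminus A$ and
$\Sigma\setminus F^{-1}(Z)\to\hc\setminus R^{-1}(A)$. They commute with
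the coverings and with the inclusions.
\end{proof}

As usual, a postcritically finite rational map is given by a piecewise
linear branched covering in its Thurston class. A postcritically finite
polynomial is given by its Hubbard tree and a choice of the fixed ray
with angle $0$.

\begin{thm}\label{t:alg}
There is an algorithm that lists all unmatings of a given postcritically
finite rational map $R$. In particular, it decides whether $R$ is a
mating.
\end{thm}

\begin{proof}
Compute the number $L$ from Theorem \ref{t:pcf}. Using Poirier's
classification \cite{poi10}, list the Hubbard trees of degree $d$ whose
critical orbits have at most $L$ points, with all choices of the zero
ray. For each pair $(P,Q)$ from this finite list do the following.

First find the ray classes that meet $\Omega$. By Lemma \ref{l:std}(1),
all angles of such a class have the same preperiod and the same period.
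So only finitely many rational angles have to be examined, and their
landing pattern is read off the two Hubbard trees. If one of the classes
has a cycle, discard the pair; by Lemma \ref{l:finite} it is not an
unmating of $R$.

Otherwise the pair is tame. Build a piecewise linear model of its
degenerate mating $G$, and keep the pair if and only if $G$ is Thurston
equivalent to $R$. This can be checked because Thurston equivalence of
piecewise linear postcritically finite branched coverings is decidable
\cite{rsy20}.

Every pair that is kept is an unmating of $R$ by the theorem of Rees and
Shishikura. Every unmating of $R$ is on the list by Theorem \ref{t:pcf},
and it is kept by Lemma \ref{l:converse}.
\end{proof}

\end{document}
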